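# Small-world of communities: exact equations of the meta-network beyond the paramagnetic region

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a network divided into $n$ communities, we ask which equations the community magnetizations obey once order has set in. We consider Ising spins on a bounded-degree graph, with loops of any length and couplings of any sign, to which Poissonian short-cuts with couplings of any sign and bias are added. The effective TAP (Thouless, Anderson and Palmer) equations of Ostilli and Mendes are only approximate outside the paramagnetic region. We prove that the short-cuts can be replaced exactly by independent random fields acting on the underlying graph, whose laws solve $n$ self-consistent equations. These give the free energy in arbitrary community fields and the whole, generally non-convex, Landau function of the meta-network, metastable states included. The hypotheses are that influences in the underlying graph are summable and that one $n\times n$ matrix, quadratic in the short-cut couplings, has spectral radius below one. The constant one is optimal.

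## 1. Introduction

The communities of a network can be regarded as the nodes of a smaller meta-network. To find how they affect one another, Ostilli and Mendes [1, 2] placed Ising spins on a small-world graph [3]: a fixed *pure* graph plus random short-cuts. They derived effective TAP equations in which each community acts as a single spin. These predict first-order transitions and, for negative short-cuts, many metastable states. Such phenomena occur outside the paramagnetic (P) region, where the equations are approximate and, for frustrated disorder, only qualitative. An improved theory for this region was left open in [1].

Exact results have since been obtained mostly for graphs without short loops. Ferromagnets on tree-like graphs were solved in [4]. For the symmetric Viana–Bray model, whose zero-field P region was found in [5], the Mézard–Parisi formula has now been proved [6]. Free energies have also been obtained under a spectral condition on the coupling matrix [7]. For a ring with random short-cuts, replica-symmetric equations were derived non-rigorously in [8].

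The closest work is that of Gheissari, Perkins and Yap [9]. They compute the fixed-magnetization free energy of the ferromagnet on random regular graphs up to the reconstruction threshold, by means of a planted model; see also [10]. We follow their planting strategy. We also condition on the local structure of the graph, as Bapst and Coja-Oghlan [11] do following Bordenave and Caputo [12]. The form of our equations is the one suggested by the cavity method [13].

Here we treat loops, frustration, bias, external fields and several communities together. No monotonicity or convexity is available in this setting, and the equations can have many solutions. A main part of the proof is therefore to show that every state of the meta-network is one of these solutions.

## 2. The pure and the random model

The pure graph has $N$ sites and bounded degree. Its $l$-th community has $\alpha_lN+o(N)$ sites, with $\alpha_l>0$. Its couplings $J_0$, inside and between communities, belong to a fixed finite set and have arbitrary signs. We assume that the graph, with its labels, converges locally as $N\to\infty$, which is always true along a subsequence. We absorb $\beta$ into the fields. The Gibbs measure of this *pure model* in fields $h\in\mathbb R^N$ is $\nu_h$, with averages $\langle\cdot\rangle_h$.

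The short-cuts form a Poisson process $G$ of triples $(i,j,K)$, where $K=\beta J$. For $i$ in community $l$ and $j$ in community $k$, the intensity is $c^{(l,k)}\mu^{(l,k)}(dK)/(2\alpha_kN)$. Here $\alpha_lc^{(l,k)}=\alpha_kc^{(k,l)}$, and $\mu^{(l,k)}=\mu^{(k,l)}$ is any law with finite second moment, with average $\mathbb E_{lk}$. A site of community $l$ thus has on average $c^{(l,k)}$ short-cuts to community $k$. (Bernoulli short-cuts differ from these in $O(1)$ bonds.) The *random model* has weights

$$w_G(\sigma)=\nu_0(\sigma)\prod_{(i,j,K)\in G}e^{K\sigma_i\sigma_j}.$$

We write $m(\sigma)\in[-1,1]^n$ for the vector of community magnetizations, and $(b,m)=\sum_l\alpha_lb_lm_l$.

The *influence* between two sites of the pure model is

$$\gamma_{ij}=\sup_h\frac{|\mathrm{Cov}_h(\sigma_i,\sigma_j)|}{\mathrm{Var}_h(\sigma_j)} .$$

The marginal of $(\sigma_i,\sigma_j)$ is a two-spin model whose coupling $K'$ does not depend on $h_i,h_j$. If $y$ is its field at $i$, the ratio above equals $\frac12|\tanh(y+K')-\tanh(y-K')|$, whose maximum is $\tanh|K'|$. Hence $\gamma_{ij}=\gamma_{ji}$, and $\gamma_{ij}$ bounds the correlation coefficient. Flipping a fixed $\sigma_j$ changes the mean of $\sigma_i$ by at most $2\gamma_{ij}$. These bounds persist when other spins are fixed.

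Define the $n\times n$ matrices

$$X^{(l,k)}=\limsup_N\frac1{\alpha_lN}\sum_{i\in l,\,j\in k}\gamma_{ij}^2,\qquad \Lambda^{(l,k)}=c^{(l,k)}\,\mathbb E_{lk}\tanh^2K .$$

The second is the matrix $\beta J^{(\mathrm{SG})}$ of [1]. With distances measured in the pure graph, our hypotheses are

$$\epsilon(r):=\sup_{N,i}\sum_{j:\,d(i,j)>r}\gamma_{ij}\to0\quad\text{as }r\to\infty,\tag{H1}$$

$$\rho:=\text{spectral radius of }X\Lambda\;<\;1.\tag{H2}$$

By (H1), $\chi:=\sup_{N,i}\sum_j\gamma_{ij}$ is finite.

For ferromagnetic $J_0$, Ding, Song and Sun [14] proved that the effect of flipping a fixed spin is largest in zero field, so that $\gamma_{ij}=\langle\sigma_i\sigma_j\rangle_0$. By exponential decay [15], (H1) then holds for boxes of $\mathbb Z^d$ at every temperature above the critical one. Reversing one sublattice gives the same for $J_0<0$. For a frustrated pure graph, Dobrushin's condition $\sup_i\sum_j\tanh|\beta J_{0,ij}|<1$ suffices [16].

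## 3. Exact equations of the meta-network

Let $\pi=(\pi_1,\dots,\pi_n)$ be laws on $\mathbb R$, and let $b\in\mathbb R^n$. For each $k$, give every site $j$ of community $l$ a Poisson$(c^{(l,k)})$ number of independent pairs $(K_a,x_a)\sim\mu^{(l,k)}\otimes\pi_k$. Apply to $j$ the field

$$U_j=b_l+\sum_{a\text{ at }j}u(K_a,x_a),\qquad u(K,x)=\tanh^{-1}(\tanh K\tanh x).$$

We call $(\pi,b)$ a *solution* if, for every $l$,

$$\pi_l=\lim_{N\to\infty}\text{law of }\tanh^{-1}\langle\sigma_i\rangle_U,\qquad i\text{ uniform in community }l.\tag{1}$$

Its magnetizations are $m_l(\pi)=\int\tanh x\,d\pi_l(x)$. Its free energy term is

$$\begin{aligned}\mathcal B(\pi,b)={}&\lim_N\frac1N\mathbb E\log\Big\langle\prod_je^{b_{l(j)}\sigma_j}\prod_{a\text{ at }j}(\cosh K_a+\sigma_j\sinh K_a\tanh x_a)\Big\rangle_0\\&-\frac12\sum_{l,k}\alpha_lc^{(l,k)}\,\mathbb E_{lk}\log(\cosh K+\sinh K\tanh x\tanh y),\end{aligned}\tag{2}$$

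where $l(j)$ is the community of $j$, and $x\sim\pi_k$, $y\sim\pi_l$ are independent. Only the pure model enters these expressions. The limits exist by Lemma 1(a) below.

**Theorem.** *Assume* (H1) *and* (H2).

*(a) For every $m\in(-1,1)^n$,*

$$\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\mathbb E\log\sum_{|m(\sigma)-m|<\delta}w_G(\sigma)=A(m):=\max\{\mathcal B(\pi,b)-(b,m)\}.$$

*The maximum runs over the solutions with $m(\pi)=m$ and is attained. The inner limit may be read as either $\limsup$ or $\liminf$.*

*(b) For all community fields $h\in\mathbb R^n$,*

$$\lim_{N\to\infty}\frac1N\mathbb E\log\sum_\sigma w_G(\sigma)e^{N(h,m(\sigma))}=\max\{\mathcal B(\pi,h):(\pi,h)\text{ is a solution}\}.$$

*(c) Every local maximum of $A(m)+(h,m)$, that is, every stable or metastable state, is the magnetization of a solution $(\pi,h)$. Its height is $\mathcal B(\pi,h)$.*

The ferro-like equations of [1] result from (1) by linearizing $u$ in $\tanh x$ and replacing $U_j$ by its mean, $h_l+\sum_kc^{(l,k)}\mathbb E_{lk}[\tanh K]\,m_k$. Equation (1) keeps the fluctuations of this field.

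To compare the two theories, let $A_0$ be the function $A$ of the pure model. Jensen's inequality, applied to the spins and to the positions of the short-cuts respectively, gives

$$\tfrac12\sum_{l,k}\alpha_lc^{(l,k)}\mathbb E_{lk}[K]\,m_lm_k\le A(m)-A_0(m)\le\tfrac12\sum_{l,k}\alpha_lc^{(l,k)}\mathbb E_{lk}\log(\cosh K+m_lm_k\sinh K).$$

Take connectivities of order $c$ and $K=O(1/c)$. Then $\rho=O(1/c)$, and $A$ is uniformly within $O(1/c)$ of the mean-field functional whose stationary points solve the equations of [1]. Each strict local maximum of that functional therefore persists at large finite $c$, where the Theorem describes it exactly. In particular, (H2) allows strong order and any pattern of signs among the communities.

For a single chain with nearest-neighbour coupling of either sign, (H2) reads $c\,\mathbb E\tanh^2(\beta J)\cosh(2\beta J_0)<1$. In this range the replica-symmetric treatment of the model of [8] is thus exact, for every bias and field.

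The constant in (H2) cannot be raised. Take $n=1$, $J_0=0$, $h=0$ and bounded symmetric couplings. Then $\pi=\delta_0$ is a solution, with $\mathcal B=\frac c2\mathbb E\log\cosh K$. The true limit is strictly smaller whenever $\rho=c\,\mathbb E\tanh^2K>1$ [5, Section 5], so (b) fails there.

## 4. Communication properties of the spins

The proof rests on the fact that, under (H2), distant spins carry almost no information about a given one. Until Step 6 of Section 5, the laws $\mu^{(l,k)}$ have finite support. We write KL for relative entropy, and w.h.p. for "with probability tending to one".

### The pure model

Part (b) of the next lemma extends a bound known for trees [17]. Part (c) uses Marton's sequential coupling [18].

**Lemma 1.** *The following hold for all fields $h$.*

*(a) Fixing spins, or changing fields, at distance greater than $r$ from $i$ changes $\langle\sigma_i\rangle_h$ by at most $2\epsilon(r)$. Bounded sets of spins at diverging distances are asymptotically independent. The covariance matrix has norm at most $\chi$.*

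*(b) Join copies of the pure model by short-cuts, so that the copies form a tree. Let $\gamma^*_{ij}$ be the product, along the route from $i$ to $j$, of the influences within the copies and of the factors $|\tanh K|$. For every set $Y$ of sites,*

$$\mathrm{Var}\big(\mathbb E[\sigma_i\mid\sigma_Y]\big)\le\sum_{j\in Y}(\gamma^*_{ij})^2 .$$

*(c) For each $\varepsilon>0$ there is $\eta>0$, depending only on $\varepsilon$ and $\chi$, such that any law $\nu$ with $\mathrm{KL}(\nu\|\nu_h)\le\eta N$ can be coupled to $\nu_h$ with at most $\varepsilon N$ differing spins on average.*

*Proof.* (a) Pass from one configuration outside the ball to any other by single flips, and then average. The same bound holds with some spins inside the ball fixed, so independence follows by the chain rule. Finally, $|\mathrm{Cov}_h(\sigma_i,\sigma_j)|\le\gamma_{ij}$.

(b) Reveal the spins of $Y$ one at a time. The martingale increment due to $\sigma_j$ has conditional variance at most the squared conditional correlation of $\sigma_i$ and $\sigma_j$. These two spins and the ends of the short-cuts between them form a binary Markov chain, along which correlations multiply. The remaining branches and the revealed spins act as fields. Each factor is therefore bounded by the corresponding factor of $\gamma^*_{ij}$.

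(c) Couple the spins optimally, one at a time, in uniformly random order. Let $d_t$ be the mean number of disagreements after $t$ steps. Let $e_t$ be the mean total variation distance between the two conditional laws of the next spin, both evaluated on the past drawn from $\nu$. Then

$$d_{t+1}\le d_t+\frac{\chi\,d_t}{N-t}+e_t .$$

Pinsker's inequality and the chain rule give $\sum_te_t\le N\sqrt{\eta/2}$. Using the recursion up to $t=(1-\varepsilon/2)N$, we get $d_N\le e^{2\chi/\varepsilon}N\sqrt{\eta/2}+\varepsilon N/2$. ∎

### One class of short-cuts

For $s,s'\in[-1,1]$, put

$$g_K(s,s')=\max_p\{K\,\mathbb E_p\sigma\sigma'-I(p)\},$$

where $p$ runs over the laws of two spins with means $s,s'$, and $I$ is their mutual information. In the open square, the optimizer is $p\propto e^{K\sigma\sigma'+y\sigma+x\sigma'}$, with

$$\tanh^{-1}s=y+u(K,x),\qquad\tanh^{-1}s'=x+u(K,y).\tag{3}$$

Differentiation gives $\partial_sg_K=u(K,x)$ and $\partial_{s'}g_K=u(K,y)$. Thus $g_K$ is $|K|$-Lipschitz in each variable. The density of $p$ with respect to the product of its marginals is

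$$\xi(\sigma,\sigma')\propto e^{K\sigma\sigma'-\sigma\partial_sg_K-\sigma'\partial_{s'}g_K}.\tag{4}$$

Since the spins are binary, $\xi-1$ is a multiple of $(\sigma-s)(\sigma'-s')$.

Now take $q$ left and $q$ right spins, with empirical means $s$ and $s'$. Give each bijection between them the weight $\prod e^{K\sigma\sigma'}$, and let $z$ be the average weight. A *tilted matching* is a bijection drawn in proportion to its weight.

**Lemma 2.** *(a) $\log z=q\,g_K(s,s')+O(\log q)$, uniformly in the spins.*

*(b) Let $q\to\infty$, with $(s,s')$ in a compact subset of the open square. A bounded set of disjoint pairs belongs to the tilted matching with probability $(1+o(1))\prod(\xi/q)$. Changing a left spin from $\sigma$ to $\tilde\sigma$ multiplies $z$ by $(1+o(1))e^{(\tilde\sigma-\sigma)\partial_sg_K}$, and similarly on the right.*

*(c) Two tilted matchings whose spins differ in one place can be coupled with at most $C$ differing pairs on average. A law at relative entropy $H$ from a tilted matching can be coupled to it with at most $C\sqrt{qH}$ differing pairs on average. The constant $C$ depends only on $K$.*

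*Proof.* (a) By Stirling's formula, the fraction of bijections with pair frequencies $p$ is $e^{-qI(p)+O(\log q)}$.

(b) By strict concavity, the pair frequencies concentrate at the optimizer. By symmetry, a given pair then has probability $(\xi+o(1))/q$. Given that pair, the rest is again a tilted matching, so we can iterate. The same probability equals $e^{K\sigma\sigma'}z^-/(qz)$, where $z^-$ is the average weight for the remaining spins. Since $z^-$ does not depend on $\sigma$, (4) gives the second claim.

(c) Expose the partner of the differing spin in both systems. The two laws have a density ratio of at least $e^{-4|K|}$, so the partners can be made equal with at least this probability. In that case the remaining systems coincide. Otherwise, at a cost of two pairs, they again differ in at most one spin. Iteration gives a convergent geometric series.

For the second claim, expose the partners in order, and replace the conditional laws of the given measure by the tilted ones one step at a time. By the first claim, each replacement costs a constant times a total variation distance. By Pinsker's inequality, these distances sum to at most $\sqrt{qH/2}$. ∎

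### Magnetization profiles

The small-world graph converges locally in probability to a *tree of copies* $\mathbb T$. This is the limiting pure graph, rooted at $o$, with Poisson short-cuts attached to its sites. Each short-cut $a$ leads to the root $o_a$ of a *branch* $\mathbb T_a$. The branches are independent copies of $\mathbb T$, rooted in the appropriate communities.

A *local function* is a bounded function of a finite ball of $\mathbb T$. Its value $\psi_i$ at a site of the finite graph is read on the unfolding from $i$, in which every short-cut leads, without backtracking, to a fresh copy of the pure graph. Local convergence says that $N^{-1}\sum_i\psi_i\to\mathbb E\psi$ in probability.

A function $\lambda\in L^2(\mathbb T)$ defines, by moving the root, a field on every site of the root copy. Let $m^\lambda$ be the magnetization of $o$ in that copy alone, which is well defined by Lemma 1(a). Put

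$$f_0(\lambda)=\int_0^1\mathbb E[\lambda\,m^{t\lambda}]\,dt .$$

For local $\lambda$, differentiation in $t$ and Lemma 1(a) give $N^{-1}\log\langle e^{\lambda\cdot\sigma}\rangle_0\to f_0(\lambda)$. The covariance bound then gives

$$0\le f_0(\lambda+\lambda')-f_0(\lambda)-\mathbb E[\lambda'm^\lambda]\le\tfrac\chi2\,\mathbb E\lambda'^2,\tag{5}$$

first for local functions and then, by approximation, in $L^2$.

A *profile* is a measurable function $s(\mathbb T)\in[-1,1]$. We write $s(j)$ for its value with the root moved to $j$, and $M(s)$ for the vector of its community averages. Define

$$S(s)=\inf_{\lambda\text{ local}}\{f_0(\lambda)-\mathbb E\lambda s\},\qquad\mathcal E(s)=\frac12\mathbb E\sum_{a\text{ at }o}g_{K_a}\big(s(o),s(o_a)\big),\qquad\Phi=S+\mathcal E .$$

The term $S$ is finite because $\nu_0(\sigma)\ge e^{-CN}$. The term $\mathcal E$ is Lipschitz in $L^2$.

**Lemma 3.** *For every profile $s$ and every $\varepsilon>0$, there is a local $\lambda$ such that*

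$$f_0(\lambda)-\mathbb E\lambda s\le S(s)+\varepsilon,\qquad\mathbb E(m^\lambda-s)^2\le2\chi\varepsilon,\qquad f_0(\lambda)-\mathbb E\lambda m^\lambda\ge S(s).$$

*Proof.* Take $\lambda$ satisfying the first inequality, and replace it by the multiple $t\lambda$, $t\in[0,1]$, that minimizes the left side. Then $\mathbb E\lambda(m^\lambda-s)\le0$, which gives the third inequality. The second follows from (5) with $\lambda'$ approximating $(s-m^\lambda)/\chi$. ∎

### A planted network

Fix a local $\lambda$ and a large radius $R$. The symbol $o_R(1)$ denotes a quantity that vanishes when $N\to\infty$ and then $R\to\infty$, with the other parameters fixed.

The *type* of an end of a short-cut is the $R$-ball around that end in the unfolding, with the short-cut itself removed. The *class* of a short-cut consists of $K$ and the types of its left and right ends. Keep finitely many classes of positive density that contain, w.h.p., all but $N/R$ short-cuts. Call the other short-cuts *frozen*. Let $\mathcal F$ record the frozen short-cuts and the site, side and class of every end.

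Rematching ends within their classes preserves all types. Indeed, the $r$-ball of an end is determined by the pure graph and by the couplings and the partners' $(r-1)$-balls at nearby ends, so induction on $r$ applies. Rematching also preserves the probability of $G$. Given $\mathcal F$, the law $Q$ of $G$ is therefore a product of uniform bijections, one for each class $\tau$, of sizes $q_\tau$.

For large $R$, the fields $\lambda_i$ and the magnetizations $m_i=\langle\sigma_i\rangle_\lambda$ are determined by $\mathcal F$. The $m_i$ are bounded away from $\pm1$. By Lemma 1(a), $m_i$ varies by $o_R(1)$ over the left ends of a class, and likewise over its right ends. Let $s_\tau,s'_\tau$ be the two averages, and let $\xi_\tau$ be the corresponding density (4).

Given $\mathcal F$, define the *planted* law $P$ as follows: draw $\sigma$ from $\nu_\lambda$, then draw a tilted matching in each class. Let $\hat s_\tau,\hat s'_\tau$ be the empirical means of $\sigma$ on the ends of class $\tau$. By Lemma 2(a),

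$$Q(G)\,w_G(\sigma)=P(\sigma,G)\,\exp\Big\{\log\langle e^{\lambda\cdot\sigma}\rangle_0-\lambda\cdot\sigma+\sum_\tau q_\tau\,g_{K_\tau}(\hat s_\tau,\hat s'_\tau)+o_R(1)N\Big\}.\tag{6}$$

We next define the *region* $D_L(i)$. Its generation 0 is the pure ball of radius $L$ around $i$. Every new short-cut leaving a ball leads to the centre of a ball of the next generation. The region is the union of generations $0,\dots,L-1$, together with the short-cuts met. Its boundary $\partial D_L(i)$ consists of the adjacent outside sites.

**Lemma 4.** *There are positive numbers $\omega(L)\to0$, independent of $\lambda$, such that the following hold w.h.p. over $\mathcal F$.*

*(a) $N^{-1}\sum_i\mathbb E_P\big|\mathbb E_P[\sigma_i\mid D_L(i),\sigma_{\partial D_L(i)}]-m_i\big|\le\omega(L)+o_R(1)$.*

*(b) The graph marginal $P_G$ of $P$ satisfies $\mathrm{KL}(P_G\|Q)=o_R(1)N$.*

*Proof.* Give each non-frozen short-cut an independent uniform time in $[0,1]$, and let $G_t$ contain those with time at most $t$. We first prove (a) for the regions of $G_t$, for any $t$.

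Under $Q$, the region of a uniform site has tight size, uniformly in $R$, and w.h.p. its balls are far apart in the pure graph. To such a region attach a *tree model*. It has one copy of $\nu_\lambda$ for each ball and for each short-cut end on the boundary, and the copies are joined by the factors $\xi_\tau$. Summing from the leaves shows that its normalization is $1+o_R(1)$ and that its root mean is $m_i+o_R(1)$.

Under $\nu_\lambda$, the empirical class means concentrate at $s_\tau,s'_\tau$ by the covariance bound. By Lemma 2(b), the $P$-probability of a given region, given $\sigma$, is then its $Q$-probability times $(1+o(1))\prod\xi_\tau$. By Lemma 1(a), $\nu_\lambda$ factorizes asymptotically over the distant balls. So, up to $o_R(1)$ in total variation, the region has the same law under $P$ as under $Q$, and the spins on it and on its boundary follow the tree model.

Let $\phi_i$ be the mean of $\sigma_i$ in the tree model, given the boundary spins. By Lemma 1(b), its variance is at most $\min\{1,\sum_{j\in\partial D_L(i)}(\gamma^*_{ij})^2\}$. When we average over the Poisson short-cuts, each generation contributes a factor $X\Lambda$. The mean of this bound is therefore asymptotically at most

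$$C\,\epsilon(L)\sum_{g\ge0}\|(X\Lambda)^g\|+C\,\|(X\Lambda)^L\|.$$

The first term comes from the pure boundaries of the balls, and the second from the last short-cuts. Both tend to zero by (H1) and (H2), and we choose $\omega(L)^2$ to dominate their sum. The regions of two uniform sites are asymptotically independent, so site averages concentrate and the estimate holds w.h.p. over $\mathcal F$. Thus

$$N^{-1}\sum_i\mathbb E_P|\phi_i-m_i|\le\omega(L)+o_R(1).\tag{7}$$

Only a fraction $o_R(1)$ of the regions meet a frozen short-cut, so $t=1$ gives (a).

For (b), reveal the short-cuts in order of time. Let $q(t)$ be the number still hidden at time $t$. Let $H_t$ be the relative entropy between the $P$- and $Q$-laws, given $G_t$, of a uniformly chosen hidden short-cut. The chain rule gives

$$\mathrm{KL}(P_G\|Q)=\int_0^1\frac{\mathbb E_P[q(t)H_t]}{1-t}\,dt .$$

Exchanging two partners changes the weight of a matching by a bounded factor. Hence the density entering $H_t$ is bounded, and it suffices to prove $\mathbb E_PH_t=o_R(1)$ for each $t<1$.

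The hidden ends are a random sample of their class, so their means also concentrate at $s_\tau,s'_\tau$. By Lemma 2(b), the density at a pair of hidden ends with sites $i,j$ is $\mathbb E_P[\xi_\tau(\sigma_i,\sigma_j)\mid G_t]+o(1)$. It follows that $\mathbb E_PH_t$ is at most $o(1)$ plus a constant times the mean, over such pairs, of

$$\big|\mathbb E_P[(\sigma_i-s_\tau)(\sigma_j-s'_\tau)\mid G_t]\big|.\tag{8}$$

The law of $\sigma$ given $G_t$ is proportional to

$$\nu_\lambda(\sigma)\prod_{G_t}e^{K\sigma\sigma'}\prod_\tau\frac{z^{\rm hidden}_\tau(\sigma)}{z_\tau(\sigma)},$$

where $z_\tau^{\rm hidden}$ is the average weight for the hidden ends alone. Flip a bounded number of spins and apply Lemma 2(b). A hidden end changes numerator and denominator by the same factor. A revealed end changes only the denominator, which by (4) turns $e^{K\sigma\sigma'}$ into $\xi_\tau$.

All degrees are w.h.p. below $\log N$, so the regions of $i$ and $j$ are w.h.p. disjoint and non-adjacent. Given all spins outside them, $\sigma_i$ and $\sigma_j$ are therefore independent with means $\phi_i,\phi_j$, up to $o(1)$. So (8) is on average at most $2\mathbb E_P|\phi_i-m_i|+o_R(1)$. Here $i$ is weighted by its number of hidden ends, and Cauchy–Schwarz with (7) bounds this by $C\sqrt{\omega(L)}+o_R(1)$. The constants may depend on $\lambda$ and $t$, but not on $L$ or $R$. Let $L\to\infty$. ∎

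## 5. Derivation of the equations

For $W\in C^1(\mathbb R^n)$, put $Z_W=\sum_\sigma w_G(\sigma)e^{NW(m(\sigma))}$. We shall prove that

$$f_W:=\lim_N\frac1N\mathbb E\log Z_W=\max_{\text{solutions}}\big\{\mathcal B(\pi,b)-(b,m(\pi))+W(m(\pi))\big\},\tag{9}$$

and that some maximizer satisfies

$$\alpha_lb_l=\partial_lW(m(\pi)),\qquad l=1,\dots,n.\tag{10}$$

One short-cut changes $\log Z_W$ by a bounded amount. By Azuma's inequality, $\log Z_W$ deviates from its mean by $\varepsilon N$ with probability at most $e^{-c(\varepsilon)N}$.

**Step 1: every profile gives a lower bound.** Given $s$ and $\varepsilon$, take $\lambda$ from Lemma 3. Under $P$, the quantities $\lambda\cdot\sigma/N$, $m(\sigma)$ and the class means concentrate at their $\nu_\lambda$-averages. For such typical $\sigma$, the exponent in (6) divided by $N$, plus $W(m(\sigma))$, equals

$$f_0(\lambda)-\mathbb E\lambda m^\lambda+\mathcal E(m^\lambda)+W(M(m^\lambda))+o_R(1)\;\ge\;\Phi(s)+W(M(s))-C\sqrt\varepsilon-o_R(1).$$

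Under $P$, w.h.p. $P_G(G)/Q(G)\ge e^{-\sqrt N}$, and typical $\sigma$ carry at least half of $P(\cdot\mid G)$. Summing (6) over them shows that $N^{-1}\log Z_W$ satisfies the same lower bound w.h.p. under $P$.

By Lemma 4(b), this event has $Q$-probability at least $e^{-o_R(1)N}$. Concentration, followed by $R\to\infty$ and $\varepsilon\to0$, yields

$$\liminf_N\frac1N\mathbb E\log Z_W\ge\Phi(s)+W(M(s)).\tag{11}$$

**Step 2: the Gibbs measure selects a maximizing profile.** Let $\mathbf P$ be the joint law of the Poisson graph $G$ and a sample $\sigma$ from $w_Ge^{NW}/Z_W$. The *empirical profile* is the countable list of averages $N^{-1}\sum_i\sigma_i\psi_i$, where $\psi$ runs over the indicators of finite balls.

Pass to a subsequence along which $N^{-1}\mathbb E\log Z_W$ tends to its upper limit $\bar f$ and this list converges in law. Since $|\sigma_i|\le1$, the limit has the form $(\mathbb E[s\psi])_\psi$ for a random profile. Fix $s$ in the support of its law. Let $\Omega$ be the event that the empirical profile lies in a small neighbourhood of $s$ whose boundary has limiting probability zero. Then $\mathbf P(\Omega)$ stays positive as $N\to\infty$.

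Take $\lambda$ from Lemma 3, then $R$ large, then the neighbourhood small. On $\Omega$, the class means are close to the conditional expectations of $s$ given the class. These converge to $s$ as $R\to\infty$, by martingale convergence. Hence, on $\Omega$ and outside an event of probability $o(1)$, (6) gives

$$\mathbf P(\sigma,G\mid\mathcal F)\le P(\sigma,G)\exp\big\{N[\Phi(s)+W(M(s))-\bar f+2\varepsilon]\big\}.\tag{12}$$

Summing over $(\sigma,G)$ and letting $\varepsilon\to0$ gives $\bar f\le\Phi(s)+W(M(s))$. Together with (11), this shows that $f_W$ exists and that

$$f_W=\Phi(s)+W(M(s))=\max_{s'}\{\Phi(s')+W(M(s'))\}.\tag{13}$$

In particular, the exponential factor in (12) is only $e^{2\varepsilon N}$.

**Step 3: Lemma 4(a) passes to the Gibbs measure.** Put $b_l=\partial_lW(M(s))/\alpha_l$. Fix $L$ and a local profile $\tilde s$ with $\|\tilde s-s\|_2\le\omega(L)$. Let $\phi^b_j$ be the magnetization of $j$ in the random model on $D_L(j)$, with community fields $b$ and boundary condition $\sigma$. We claim that, for all sufficiently small neighbourhoods,

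$$\limsup_N\frac1N\sum_j\mathbb E_{\mathbf P}\big[\,|\phi^b_j-\tilde s_j|\;\big|\;\Omega\big]\le3\omega(L).\tag{14}$$

Let $\psi_j=\mathrm{sign}(\phi_j^b-\tilde s_j)$. For large $R$, this depends only on $\mathcal F$, the region and its boundary spins. Under $P$, Lemmas 3 and 4(a) bound the mean of $N^{-1}\sum_j(\sigma_j-\tilde s_j)\psi_j$ by $2\omega(L)+\sqrt{2\chi\varepsilon}+o_R(1)$.

By (12), after the exceptional event is discarded, $\mathbf P(\cdot\mid\Omega)$ has mean relative entropy at most $3\varepsilon N$ from $P$, given $\mathcal F$. Couple the spins by Lemma 1(c), and then the matchings by Lemma 2(c). The mean fraction of differing spins and short-cuts tends to zero with $\varepsilon$, uniformly in $\lambda$ and $R$. Since regions have tight size, so does the fraction of regions that differ. For small $\varepsilon$, the same mean under $\mathbf P(\cdot\mid\Omega)$ is therefore below $\frac52\omega(L)$.

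It remains to replace $\sigma_j$ by $\phi_j^b$. Let $D_j\ni j$ be sets determined by $G$ and contained in balls of fixed radius. Let $\psi_j$ be any uniformly bounded functions of $G$ and $\sigma_{\partial D_j}$. Then, in $\mathbf P$-probability,

$$\frac1N\sum_j\big(\sigma_j-\mathbb E_{\mathbf P}[\sigma_j\mid G,\ \sigma\text{ outside }D_j]\big)\psi_j\to0.\tag{15}$$

Indeed, each term has conditional mean zero, and a distant term depends on the spins in $D_j$ only through $W$, by $o(1)$. The second moment therefore vanishes.

On $\Omega$, the conditional mean in (15) for $D_j=D_L(j)$ is $\phi_j^b$, up to an error that vanishes as the neighbourhood shrinks. This proves (14).

**Step 4: the selected profile is self-consistent.** Let $F_b(s)$ be the magnetization of $o$ in the root copy when each site $j$ has the field

$$\lambda^*(j)=b_{l(j)}+\sum_{a\text{ at }j}u(K_a,x_a),\qquad x_a=\tanh^{-1}s(\mathbb T_a).$$

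We show that $s=F_b(s)$.

Take a uniform site $i$ and its pure ball $V$ of radius $r$. Let $G^-$ be $G$ without the short-cuts touching $V$, and let $j_a$ be their far ends. Let $D_i$ be the union of $V$ and the regions $D_L(j_a)$ of $G^-$. W.h.p. these pieces are linked only by the removed short-cuts. On $\Omega$, the mean of $\sigma_i$ given the spins outside $D_i$ is then, up to a vanishing error, its magnetization in $V$ under the fields

$$b+\sum_a\tanh^{-1}(\tanh K_a\;\phi^b_{j_a})$$

and some boundary condition. The boundary condition matters by at most $2\epsilon(r)$.

To apply (14) at the sites $j_a$, restrict to the event that at most $d$ short-cuts touch $V$. We use three facts:

- The law of $G^-$ has bounded density with respect to that of $G$.
- The Gibbs measure of $G$ has bounded density with respect to that of $G^-$.
- The $j_a$ are independent of $G^-$ and uniform in their communities.

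The bounds depend only on $r$ and $d$. Removing the short-cuts changes the empirical profile by $o(1)$. So (14) allows us to replace each $\phi^b_{j_a}$ by the value of $\tilde s$ on its branch, with conditional mean error at most $C(r,d)\,\omega(L)$.

Now apply (15) with a local function $\psi$, $|\psi|\le1$. Let $N\to\infty$, shrink the neighbourhood, and replace $\tilde s$ by $s$. We obtain

$$|\mathbb E[(s-F_b(s))\psi]|\le C\epsilon(r)+C\Pr(\text{more than }d\text{ short-cuts touch }V)+C(r,d)\,\omega(L).$$

Letting $L$, then $d$, then $r$ tend to infinity gives $s=F_b(s)$.

**Step 5: self-consistent profiles correspond to solutions.** Suppose $s=F_b(s)$. The branches are independent, so the laws $\pi_l$ of $\tanh^{-1}s$ solve (1), and $m(\pi)=M(s)$. Since $m^{\lambda^*}=s$, (5) gives $S(s)=f_0(\lambda^*)-\mathbb E\lambda^*s$.

For a short-cut $a$ at the root, let $y_a$ be $\tanh^{-1}s$ evaluated on $\mathbb T$ with that branch removed. Given the communities of the two ends, $K_a$, $x_a$ and $y_a$ are independent. The equation $s=F_b(s)$ at the two ends is exactly (3). Inserting the optimizer into the definition of $g_K$ gives

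$$g_K=u(K,x)\,s(o)+u(K,y)\,s(o_a)+\log\zeta(x)+\log\zeta(y)-\log(\cosh K+\sinh K\tanh x\tanh y),$$

where $\zeta$ is defined by $\cosh K+\sigma\sinh K\tanh x=\zeta(x)e^{\sigma u(K,x)}$. By the symmetry between the two ends, the terms containing $u$ cancel against those in $\mathbb E\lambda^*s$. The terms containing $\zeta$ combine with $f_0(\lambda^*)$ into the first line of (2). Hence

$$\Phi(s)=\mathcal B(\pi,b)-(b,m(\pi)).\tag{16}$$

Conversely, let $(\pi,b)$ be any solution. To show that it comes from a profile, we use the bivariate uniqueness method of Aldous and Bandyopadhyay [19]. Place independent fields with laws $\pi$ on the short-cuts of generation $g$ of $\mathbb T$, and compute towards the root. By (1), the resulting laws are consistent in $g$, so they define fields on all of $\mathbb T$.

Take two copies of these fields, independent given $\mathbb T$. The root pair $(x,x')$ is exchangeable. The pairs $(x_a,x'_a)$ are independent copies of it, for the appropriate communities. Put $v_l=\mathbb E[(x-x')^2\mid o\in l]$. This is finite, because

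$$|x-b_l|\le C+\sum_{a\text{ at }o}|K_a|.\tag{17}$$

Feed such pairs into the pure model at finite $N$. Given the unordered pairs, their orders are independent fair signs $\theta_a$. The two output fields at $i$ are $Y(\theta)$ and $Y(-\theta)$ for a single function $Y$. Let $\theta^a$ be $\theta$ with the sign $a$ reversed. Expansion in Walsh functions gives Enflo's inequality [20]:

$$\mathbb E\big(Y(\theta)-Y(-\theta)\big)^2=4\sum_{|I|\text{ odd}}\hat Y_I^2\le4\sum_I|I|\,\hat Y_I^2=\sum_a\mathbb E\big(Y(\theta)-Y(\theta^a)\big)^2 .$$

We have $|\partial_{h_j}\tanh^{-1}\langle\sigma_i\rangle_h|\le\gamma_{ij}$ and $|\partial_xu|\le|\tanh K|$. A pair at site $j$ therefore contributes at most $\gamma_{ij}^2\tanh^2K_a\,(x_a-x'_a)^2$. Averaging and applying Fatou's lemma gives $v\le X\Lambda v$, so $v=0$ by (H2).

Thus $x$ is a function of $\mathbb T$, and $s=\tanh x$ satisfies $s=F_b(s)$. Equations (13) and (16), with Step 4, now prove (9) and (10).

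**Step 6: general couplings.** Round $K$ towards zero on nested finite grids that exhaust $\mathbb R$. This preserves (H2), and it changes $N^{-1}\mathbb E\log Z_W$ by at most a constant times the mean rounding error.

By (17), solutions with bounded $b$ form a tight family. By Lemma 1(a), equations (1) and (2) pass to limits. The maximizers of the rounded models that satisfy (10) thus have a limit point which is a solution. It satisfies (10) and has value $f_W$.

For the opposite inequality, Step 5 needs only second moments, so every solution gives a profile $s$ satisfying (16). Let $s'$ be the conditional expectation of $s$ given the rounded tree. Then $M(s')=M(s)$. The rounded value of $S(s')$ is at least $S(s)$, since the infimum runs over fewer fields. The rounded value of $\mathcal E(s')$ tends to $\mathcal E(s)$. Apply (11) and pass to the limit.

**Step 7: proof of the Theorem.** For (b), take $W(m)=(h,m)$ in (9) and (10).

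For (a), take $W_\kappa(m')=-\kappa|m'-m|^2$, and let $Z(m,\delta)$ be the sum in the statement. Then

$$e^{-N\kappa\delta^2}Z(m,\delta)\le Z_{W_\kappa}\le Z(m,\delta)+e^{\sum_G|K|-N\kappa\delta^2}.$$

So the double limit in (a) equals $\lim_{\kappa\to\infty}f_{W_\kappa}$. By (9), this is at least the value of every solution with magnetization $m$.

The numbers $f_{W_\kappa}$ are bounded below, and the values $\mathcal B-(b,m(\pi))$ are bounded above by (9) with $W=0$. Hence the magnetizations of the maximizers in (9) tend to $m$. Since $m$ is interior, (17) keeps their fields $b$ bounded. Any limit point is a solution with magnetization $m$ and value at least $\lim_\kappa f_{W_\kappa}$. This proves (a).

For (c), let $m$ be a local maximum, and take $W(m')=(h,m')-\kappa|m'-m|^2$. Since $A$ is bounded above, $m$ is the unique maximizer of $A+W$ for large $\kappa$. The maximizing solution that satisfies (10) therefore has magnetization $m$, field $b=h$, and $\mathcal B(\pi,h)=A(m)+(h,m)$. ∎

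## 6. Conclusions

The picture of [1], in which each community feels the others through an effective field, becomes exact once that field is treated as a random variable. Under (H1) and (H2), equations (1) and (2) give the free energy of every magnetization vector. They therefore give the metastable states, the barriers of the Landau function between them, and the first-order transitions at which two maximizers exchange roles. The pure graph may have arbitrary loops, and both kinds of coupling may be frustrated.

The result has two limits. Hypothesis (H1) excludes pure models that are critical or ordered on their own. The region $\rho\ge1$ is not covered, and for $\rho>1$ the formula can be false. A solution valid throughout that region would have to include replica symmetry breaking.

## References

1. M. Ostilli and J. F. F. Mendes, arXiv:0812.0608.
2. M. Ostilli and J. F. F. Mendes, Phys. Rev. E **80**, 011142 (2009).
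3. D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).
4. A. Dembo and A. Montanari, Ann. Appl. Probab. **20**, 565 (2010).
5. F. Guerra and F. L. Toninelli, J. Stat. Phys. **115**, 531 (2004).
6. OpenAI, *The Mézard–Parisi formula for diluted spin glasses*, preprint (2026); D. Panchenko, arXiv:2610.39545.
7. A. Montanari and M. Ren, arXiv:2608.06500.
8. T. Nikoletopoulos, A. C. C. Coolen, I. Pérez Castillo, N. S. Skantzos, J. P. L. Hatchett and B. Wemmenhove, J. Phys. A **37**, 6455 (2004).
9. R. Gheissari, W. Perkins and C. Yap, arXiv:2511.16620.
10. C. Shriver, arXiv:2308.08041; F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, arXiv:2610.40598.
11. V. Bapst and A. Coja-Oghlan, arXiv:1504.03975.
12. C. Bordenave and P. Caputo, arXiv:1308.5725.
13. M. Mézard and G. Parisi, Eur. Phys. J. B **20**, 217 (2001).
14. J. Ding, J. Song and R. Sun, arXiv:2107.09243, Theorem 1.1.
15. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).
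16. H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chapter 8.
17. W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. **10**, 410 (2000).
18. K. Marton, Ann. Probab. **24**, 857 (1996).
19. D. J. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).
20. P. Enflo, Ark. Mat. **8**, 103 (1969).
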